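\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\N{{\mathcal N}}
\def\A{{\mathcal A}}
\def\ph{\varphi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\begin{document}
\allowdisplaybreaks[3]

\title[The generalized Krichever-Novikov equation at all orders]
{Local and nonlocal symmetries and conservation laws of all orders
for the generalized Krichever-Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local symmetries, adjoint-symmetries and conservation laws
of the generalized Krichever-Novikov equation are classified
with no bound on their differential order
and no restriction on their dependence on $t,x$.
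So are the nonlocal symmetries that depend in an arbitrary way
on finitely many potentials of local conservation laws.
First, only one local conservation law has essential dependence on $t,x$.
Second, nonlocal symmetries of this kind exist only in the integrable case.
For a quartic with simple roots, all of them come from one root symmetry
through the recursion operators of orders four and six.
Third, exactly one further nonlocal symmetry exists
when the quartic has a multiple root, and it is given explicitly.
Fourth, modulo local symmetries, the only Hamiltonian nonlocal symmetries
are the multiples of the root symmetry.
This proves a statement anticipated by
Anco, Avdonina, Gainetdinova, Galiakberova, Ibragimov and Wolf.
\end{abstract}

\maketitle

\section{Introduction}

The generalized Krichever-Novikov (gKN) equation is
\begin{equation}\label{gKN}
u_t=u_{xxx}-\frac32\frac{u_{xx}^2}{u_x}+\frac{f(u)}{u_x},
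\qquad f\not\equiv0 .
\end{equation}
We call $f$ \emph{quartic} if it is a polynomial of degree at most four.
In that case \eqref{gKN} is the Krichever-Novikov (KN) equation \cite{KN},
which is the only integrable member of the family \cite{SS}.

The KN equation has a Hamiltonian hierarchy of local symmetries \cite{Sok}
and recursion operators of orders four and six that satisfy
the equation of an elliptic curve \cite{DS}.
The associated Hamiltonian operators were proved compatible in Ref.~\cite{Car}.
Nonlocal symmetries built from pseudopotentials were constructed in Ref.~\cite{Voj}.
None of these objects contains $t$ or $x$.

Explicit dependence on $t,x$ was studied by Anco et al.\ \cite{AAG}.
By computer algebra they classified the local symmetries of \eqref{gKN} up to order six
and the conserved densities up to order three.
For quartic $f$ they found a density containing $t,x$,
converted it into a nonlocal symmetry,
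and applied the fourth order recursion operator to get a hierarchy.
They showed that the first higher member is not Hamiltonian,
and expected the same of all later members.
They also proposed a systematic classification of nonlocal symmetries.

Three questions thus remain.
What happens above the computed orders?
Which nonlocal symmetries exist?
Which of them are Hamiltonian?
We answer the first question for every analytic $f$.
We answer the other two for all symmetries that depend on
potentials of local conservation laws,
a class which we show contains the whole hierarchy of Ref.~\cite{AAG}.

Local symmetries are treated in section~\ref{symms},
and adjoint-symmetries and conservation laws in section~\ref{conslaws}.
Section~\ref{action} shows that translations of the potentials
lower the order of a symmetry by prescribed amounts.
The main results are in section~\ref{nonlocal}.
Theorem~\ref{main} lists all of the nonlocal symmetries,
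Corollary~\ref{multiple} gives a new one that exists
precisely when $f$ has a multiple root,
and Theorem~\ref{ham} identifies the Hamiltonian ones.
Section~\ref{remarks} states what is left open.

Several of the tools are classical.
Formal symmetries and canonical densities are described in Ref.~\cite{MSS}.
Their time-dependent version is due to Sergyeyev \cite{Ser1,Ser2},
including the principle that a nontrivial canonical density obstructs
time dependence in local symmetries of high order.
Section~\ref{symms} applies this principle, and it serves mainly as preparation
for the nonlocal problem, where the obstruction disappears.
The dressing operator in section~\ref{action} comes from KP theory
and its additional symmetries \cite{Dic,OS}.
The symmetry in Corollary~\ref{multiple} is obtained from a flow that deforms $f$,
an idea familiar from master symmetries of lattice equations \cite{ASY}.

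\section{Classification of local symmetries}
\label{symms}

\subsection{Determining equations and potentials}

Write $u_k=\partial_x^ku$.
Let $\V$ be the algebra of \emph{local} functions,
namely real analytic functions of $t,x$ and finitely many $u_k$.
Each variable ranges over a fixed open interval, with $u_1\neq0$.
A local function is \emph{autonomous} if it does not contain $t,x$.
The total derivatives on solutions of \eqref{gKN} are $D=D_x$ and $D_t$.
We write $h_x=Dh$, and reserve $\partial_t,\partial_x$ for explicit derivatives.
The Euler operator is $E$, and $\equiv$ means equality modulo $D\V=\ker E$.

Choose a basis $D_tT_\alpha+DX_\alpha=0$ for all local conservation laws
modulo trivial ones, with multipliers $Q_\alpha=E(T_\alpha)$.
Introduce real potentials $w_\alpha$ by
\[
Dw_\alpha=T_\alpha,\qquad D_tw_\alpha=-X_\alpha .
\]
Let $\W$ be the algebra of analytic functions of $t,x$ and finitely many $u_k,w_\alpha$.
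The derivations $\partial_\alpha=\partial/\partial w_\alpha$ commute with $D$ and $D_t$.
As in Refs.~\cite{AAG,Voj}, a nonlocal symmetry means a nonlocal solution
of the symmetry determining equation (a shadow, in the language of coverings \cite{KV}).

We use formal series $Z=\sum_{j\le n}a_jD^j$ over $\W$,
with differential part $Z_+$, constant term $\langle Z\rangle=a_0$,
residue $\res Z=a_{-1}$ and adjoint $Z^*$.
Dots denote terms of lower order.
For $h\in\W$ put
\[
h'=\sum_k\frac{\partial h}{\partial u_k}D^k
+\sum_\alpha(\partial_\alpha h)D^{-1}\circ T_\alpha',
\qquad h^\flat=h'\circ u_1,\qquad \ord h=\ord h^\flat .
\]
For local $h$ this is the usual differential order, and $u_1E(h)=h^{\flat*}(1)$.
(On functions of $u$ alone or of $t$ alone, a prime is an ordinary derivative.)

\begin{lem}\label{kernel}
Let $h\in\W$. If $Dh=0$, then $h=h(t)$.
If $Dh\in\V$, then $h-\sum c_\alpha(t)w_\alpha\in\V$ for some functions $c_\alpha(t)$.
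\end{lem}

To prove this, note that the $Q_\alpha$ are linearly independent
over meromorphic functions of $t$.
Otherwise, take a shortest relation $\sum c_\alpha(t)Q_\alpha=0$ with one coefficient equal to $1$.
The adjoint-symmetry equation gives the shorter relation $\sum c_\alpha'Q_\alpha=0$,
so the $c_\alpha$ are constants, which is impossible for a basis.
Hence all Wronskians of the $Q_\alpha$ are nonzero.
If $Dh=0$, then $h'=0$.
The negative part of $h'$ is $\sum(\partial_\alpha h)D^{-1}\circ Q_\alpha$,
so $\sum(\partial_\alpha h)D^kQ_\alpha=0$ for all $k\ge0$.
Thus $h$ is local, and so $h=h(t)$.
Applying this to $\partial_\alpha h$ gives the second statement.

Now put
\begin{equation}
S=\frac{u_3}{u_1}-\frac32\frac{u_2^2}{u_1^2},\quad
F=\frac{f}{u_1^2},\quad
W=3S-F,\quad V=6S+2F,\quad B=D^3+WD,
\end{equation}
and $S_k=D^kS$, $F_k=D^kF$, $\ph_0=1$, $\ph_1=S+F$.
Equation \eqref{gKN} reads $u_t=u_1\ph_1$, and
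\begin{equation}\label{flats}
S^\flat=D^3+2SD+S_1,\qquad F^\flat=F_1-2FD,\qquad W^\flat=3D^3+VD+W_x .
\end{equation}
For a symmetry characteristic $P=u_1\ph$ and an adjoint-symmetry $Q=\psi/u_1$,
the determining equations become
\begin{equation}
\Delta\ph:=(D_t-B)\ph=0,\qquad \Delta^\dagger\psi:=(D_t+B^*)\psi=0 .
\end{equation}
We refer to $\ph$ and $\psi$ themselves as a symmetry and an adjoint-symmetry.
For all $h\in\W$,
\begin{equation}\label{rules}
(Dh)^\flat=D\circ h^\flat,\qquad (D_th)^\flat=D_t(h^\flat)+h^\flat B .
\end{equation}

From $D_tS=S^\flat(\ph_1)$ and $D_tF=F^\flat(\ph_1)$ we obtain, for any $f$,
\begin{gather}
D_tW=D\sigma,\qquad \sigma=3D^2\ph_1+\rho,\qquad \rho=\tfrac92S^2+5SF+\tfrac12F^2,
\label{Wt}\\
D_t\rho=D\theta+2u_1^3f^{(5)},
\label{rhot}
\end{gather}
where
\begin{align*}
u_1^3f^{(5)}={}&F_5+10SF_3+15S_1F_2+(9S_2+16S^2)F_1+(2S_3+16SS_1)F,\\
\theta={}&-2F_4+9SS_2-\tfrac92S_1^2-11SF_2-19S_1F_1+S_2F+5FF_2-\tfrac52F_1^2\\
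&+9S^3-9S^2F+3SF^2-\tfrac13F^3 .
\end{align*}
Let $v\in\W$ be a potential with $Dv=W$, $D_tv=\sigma$.
It is nonlocal because $u_1E(W)=-3D\ph_1\ne0$.

\begin{lem}\label{obstruction}
If $f$ is not quartic, then $u_1^3f^{(5)}\notin D\W$.
\end{lem}

For the proof, put $\kappa=u_1^3f^{(5)}$ and $\psi=u_1E(\kappa)=-2D\kappa$.
If $\kappa\in D\W$, then $\psi=\sum c_\alpha(t)u_1Q_\alpha$ by Lemma~\ref{kernel},
so the functions $(\Delta^\dagger)^k\psi$ have bounded order.
However, \eqref{rules} gives
\[
(\Delta^\dagger h)^\flat=D_t(h^\flat)+h^\flat B+B^*h^\flat-D\circ hW^\flat .
\]
If $h^\flat=aD^N+\cdots$, the right side is $-3a_xD^{N+2}+\cdots$ for $N\geq3$,
and $-3(a_x+h)D^4+\cdots$ for $N=2$.
As $\psi^\flat=-6\kappa D^2+\cdots$, we get
$((\Delta^\dagger)^k\psi)^\flat=24(-3)^{k-1}(D^k\kappa)D^{2k+2}+\cdots$ for $k\ge1$.
These orders are unbounded, which proves the lemma.

\subsection{Formal symmetries}

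Define the derivation $\delta Z=D_t(Z)-[B,Z]$.
For quartic $f$ we use the following results of Refs.~\cite{Sok,DS}
(see also Ref.~\cite{Car}), with all operators conjugated by $u_1$.

\smallskip\noindent
(K1) There are autonomous symmetries $\ph_n=u_{2n+1}/u_1+\cdots$, $n\ge0$.
For $n\ge1$ we have $\psi_n:=D\ph_n=u_1E(H_n)$,
where $H_n$ is an autonomous conserved density with an autonomous flux.
In terms of $S$ and $F$,
\begin{align*}
\ph_2={}&S_2+\tfrac59F_2+\tfrac32S^2-\tfrac59SF-\tfrac5{18}F^2,\\
\ph_3={}&S_4+5SS_2+\tfrac52S_1^2+\tfrac52S^3+\tfrac79(F_4+3SF_2+S_1F_1-S_2F-FF_2)\\
&+\tfrac7{18}(S^2F+SF^2-F_1^2)+\tfrac7{54}F^3 .
\end{align*}

\noindent
(K2) For $d=4,6$ there is a monic operator
$R_d=(R_d)_++\sum_{0\le i<d/2}\ph_iD^{-1}\circ\psi^i$ of order $d$ with $\delta R_d=0$.
The coefficients of $(R_d)_+$ are autonomous of order at most $d+1$,
and the $\psi^i$ are autonomous adjoint-symmetries of order at most $d+2$.
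Each product $\psi^i\ph_n$ equals $D\beta^i_n$ with $\beta^i_n$ autonomous,
and $R_d$ maps the span of the $\ph_n$ into itself.

\smallskip\noindent
(K3) The operator $R_4D^{-1}$ is skew-adjoint, and
\[
R_4=D^4+\tfrac43WD^2+\tfrac23W_xD+(2u_5/u_1+\cdots)
-\ph_1D^{-1}\circ\psi_1-D^{-1}\circ\psi_2 .
\]

For quartic $f$ let $L=R_4^{1/4}$.
For other $f$ let $L=\Lambda^{1/3}$, where $\Lambda=B+\frac13D^{-1}\circ\sigma$.
In both cases $L=D+\frac13WD^{-1}-\frac13W_xD^{-2}+\cdots$
has autonomous coefficients, and $(L^3)_+=B$.

\begin{lem}\label{L}
(i) If $f$ is quartic, $\delta L=0$.
Otherwise $\delta(L^j)=\frac j3\varepsilon D^{j-4}+\cdots$ with $\varepsilon\notin D\W$.
\newline
(ii) For $j\geq1$ the coefficient of $D^{j-i}$ in $L^j$ has order at most $i+1$.
For even $j\ge2$, $\langle L^j\rangle^\flat=2D^{j+1}+\cdots$.
\end{lem}

The quartic case of (i) follows from $\delta R_4=0$.
For any function $a$ we have $\delta(D^{-1}\circ a)=-3a_xD+D^{-1}\circ\Delta^\dagger a$.
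Since $\delta B=\sigma_xD$, this gives $\delta\Lambda=D^{-1}\circ\varepsilon$,
where $\varepsilon=\frac13\Delta^\dagger\sigma\equiv\frac23u_1^3f^{(5)}$ by \eqref{rhot}.
Lemma~\ref{obstruction} now yields (i).

For (ii), consider series $Z=D^m+\sum_{i\ge2}a_iD^{m-i}$
with autonomous coefficients of order $\ord a_i\le i+1$.
This class is closed under products and roots.
Put $Z^\#=\sum u_1(\partial a_i/\partial u_{i+1})\lambda^{m-i}$.
A product of two coefficients never attains the order bound, so the Leibniz rule gives
$(Z_1Z_2)^\#=Z_1^\#\lambda^{m_2}+(\lambda+1)^{m_1}Z_2^\#$.
Therefore $(L^j)^\#=((\lambda+1)^j-\lambda^j)L^\#$.
Both
\[
\Lambda^\#=3\lambda+\frac1{\lambda+1}
\qquad\text{and}\qquad
R_4^\#=4\lambda^2+2\lambda+2-\frac1{\lambda+1}
\]
give $L^\#=1/(\lambda+1)$, expanded at $\lambda=\infty$.
The constant term of $(L^j)^\#$ is then $1+(-1)^j$, which proves (ii).

To any $\ph\in\W$, with $P=u_1\ph$, we attach the operator
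\begin{equation}
\ell[\ph]=\ph^\flat+\ph D-\ph_x=u_1^{-1}(P'\circ u_1-P_x).
\end{equation}
For example, $\ell[\ph_1]=B$ and $\ell[\eta(t,u)/u_1]=0$.
If $\ph$ is local, $\ell[\ph]$ is a differential operator, and applying it to $1$ gives
\begin{equation}\label{const}
\langle\ell[\ph]\rangle=-\partial_x\ph .
\end{equation}
By \eqref{rules} and a direct expansion,
\begin{align*}
\delta(\ph^\flat)&=(\Delta\ph)^\flat+\ph_xW^\flat,\\
\delta(\ph D-\ph_x)&=-3\ph_xD^3+(\Delta\ph+3\ph_{xxx}+W_x\ph)D-(\Delta\ph)_x-W_x\ph_x .
\end{align*}
Adding these gives the basic identity
\begin{equation}\label{basic}
\delta\ell[\ph]=\ell[\Delta\ph]+W^\flat(\ph)\,D .
\end{equation}

It will be useful to allow an inhomogeneous term, which amounts to deforming $f$:
\begin{equation}\label{inhom}
\Delta\ph=e(u)/u_1^2,\qquad\text{with $e=0$ unless $f$ is quartic.}
\end{equation}
Since $\ell[e/u_1^2]=-(e/u_1^2)D$, every solution has $\ord\delta\ell[\ph]\le1$.

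\begin{lem}\label{types}
Let $\ph\in\W$ solve \eqref{inhom}, and write $\ell[\ph]=\sum_{j\le n}z_jL^j$
with $n=\ord\ell[\ph]$.
If $n\geq0$, then $z_n=z_n(t)$.
Moreover $\ph$ is of one of two types.
\newline
(a) The $z_j$ are constants for $j\ge4$, functions of $t$ for $j=2,3$,
and functions of $t,x$ for $j=0,1$, with $3Dz_1=z_3'$.
\newline
(b) For some $m\ge4$, the $z_j$ are constants for $j>m$,
$z_m=c(t)$ is not constant, and
$z_{m-1}$, $z_{m-2}$, $z_{m-3}$, $z_{m-4}-\frac19c'v$ are functions of $t,x$.
\end{lem}

To prove this, note that for a function $z$,
\[
\delta z=-3z_xL^2-3z_{xx}L+(D_t-D^3+WD)z+\cdots,
\]
where the coefficients of the negative powers of $L$ are linear in $z_x,z_{xx}$.
For $j\ge0$, the coefficient of $L^{j+2}$ in $\delta\ell[\ph]$ thus gives
\begin{equation}\label{rec}
3Dz_j=-3D^2z_{j+1}+(D_t-D^3+WD)z_{j+2}+\nu_j+\varepsilon_j .
\end{equation}
Here $\nu_j$ is linear in $Dz_i,D^2z_i$ with $i\ge j+3$.
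The term $\varepsilon_j$ vanishes for quartic $f$.
Otherwise $\varepsilon_j=0$ for $j>n-6$, and $\varepsilon_{n-6}=\frac n3z_n\varepsilon$.

Suppose the $z_j$ are constants for $j>m$.
As long as $j\geq 0$ and $\varepsilon_j=0$,
equation \eqref{rec} and Lemma~\ref{kernel} give successively
\begin{gather*}
z_m=c(t),\quad z_{m-1}=c_1(t),\quad
z_{m-2}=\tfrac13c'x+c_2(t),\quad z_{m-3}=\tfrac13c_1'x+c_3(t),\\
3Dz_{m-4}=D_tz_{m-2}+\tfrac13c'W .
\end{gather*}
This proves the lemma if $f$ is quartic or $n\le5$,
and also if $z_n$ or $z_{n-1}$ is not constant.
In the remaining case take $m=n-2$.
The last equation then acquires the term $\frac n3z_n\varepsilon$,
so $\varepsilon\in D\W$, contrary to Lemma~\ref{L}.
The lemma follows.

Call a solution of type (a) \emph{reduced} if $n\le3$ or $n$ is even.
For quartic $f$, any solution of type (a) becomes reduced
after a combination of the $\ph_n$ is subtracted.
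Since $\langle L\rangle=\langle L^3\rangle=0$,
Lemma~\ref{L}(ii) gives the following alternative for a reduced solution:
\begin{equation}\label{alt}
\begin{aligned}
&\text{either}\quad \langle\ell[\ph]\rangle^\flat=c(t)D^N+\cdots
\quad\text{with } N\ge3,\ c\neq0,\\
&\text{or}\quad n\leq 3,\ z_2=0,\ \text{and }
\ell[\ph-z_3\ph_1-z_1]_+\ \text{is a function of }t,x .
\end{aligned}
\end{equation}

\subsection{Local solutions}

Let $\ph$ be a local solution of \eqref{inhom}.
It has type (a), because $v$ is nonlocal.
If $f$ is not quartic, the end of the last proof excludes $n\ge6$.
It also excludes $n=5$.
Indeed, by \eqref{basic}, equation \eqref{rec} holds for $j=-1$
with the extra term $-W^\flat(\ph)$.
This term is the image of a conserved density under a local symmetry,
so it is a local conserved density and lies in $D\W$.
Again we would get $\varepsilon\in D\W$.

For any $f$ we may therefore assume that $\ph$ is reduced.
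The operator $\ell[\partial_x\ph]=\partial_x\ell[\ph]$ has order at most $1$,
so $\ord\partial_x\ph\le1$.
By \eqref{const}, the second case of \eqref{alt} holds.
Hence $\ph-z_3\ph_1-z_1=\eta(t,x,u)/u_1$, and \eqref{const} forces $\partial_x\eta=0$.
Then
\[
\Delta\ph=\partial_tz_1+\frac{\partial_t\eta}{u_1}-u_1^2\,\partial_u^3\eta
+\frac{\frac43z_3'f+2f\partial_u\eta-f'\eta}{u_1^2}.
\]
Separating the powers of $u_1$ gives the following result, where
\begin{equation}
Y_0=3t\ph_1+x,\qquad \Delta Y_0=4f/u_1^2 .
\end{equation}

\begin{thm}\label{local}
The local solutions of \eqref{inhom} are the finite sums
\[
\ph=\sum a_n\ph_n+b_0Y_0+\eta(u)/u_1,\qquad
\eta'''=0,\qquad 4b_0f+2f\eta'-f'\eta=e,
\]
with constants $a_n,b_0$, where $n\le1$ unless $f$ is quartic.
In particular, every local symmetry of the gKN equation is a point symmetry
plus, for quartic $f$, a combination of flows of the KN hierarchy.
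\end{thm}

The equation $2f\eta'=f'\eta$ has a nonzero solution with $\eta'''=0$
exactly when $f=\pm g^2$ with $g'''=0$, and then $\eta$ is a multiple of $g$.
We put $\gamma=g/u_1$ in this case, and $\gamma=0$ otherwise.

\section{Classification of conservation laws}
\label{conslaws}

For quartic $f$, the nonlocal root symmetry of Ref.~\cite{AAG} takes the form
\begin{equation}
Y_1=3t\ph_2+x\ph_1+\tfrac13v .
\end{equation}
The equation $\Delta Y_1=0$ follows from $\Delta x=-W$ and
\begin{equation}\label{product}
\Delta(ab)=a\Delta b+b\Delta a-3D(a_xb_x),\qquad
\Delta v=4F_2-\tfrac92S^2+11SF-\tfrac12F^2 .
\end{equation}

Let $f$ be arbitrary and let $\psi$ be a local adjoint-symmetry.
Then $D_t\psi=D(\psi_{xx}+W\psi)$ is a local conservation law.
Its potential $\ph\in\W$ satisfies $D\ph=\psi$ and $\Delta\ph=0$.
Each $c_\alpha=\partial_\alpha\ph$ is constant, so
\[
\partial_\alpha\ell[\ph]=c_\alpha D .
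\]
If $\ph$ has type (a), all $c_\alpha$ vanish and $\ph$ is local.
If $\ph$ has type (b), choose $\alpha$ with $\partial_\alpha v\ne0$.
Then $c_\alpha D=\frac19c'(\partial_\alpha v)L^{m-4}+\cdots$,
so $m=5$ and $c'$ is a nonzero constant.

For quartic $f$, subtracting a multiple of $Y_1$ makes $z_5$ constant,
and so leaves a local symmetry.
For other $f$, type (b) cannot occur.
Indeed, $\psi^\flat=D\circ(\ell[\ph]-\ph D+\psi)$ shows that
the adjoint-symmetry $\partial_t\psi$ has $(\partial_t\psi)^\flat=c'D^6+\cdots$.
Its potential has $n=5$ and constant $z_5$,
so it would be a local symmetry of order five, contrary to Theorem~\ref{local}.

An adjoint-symmetry $Q=\ph_x/u_1$ is a multiplier
if and only if it satisfies the Helmholtz condition $Q'=Q'^*$ \cite{Olv}.
For every $\ph\in\W$ we have $u_1Q'\circ u_1=D\circ\ph^\flat-\ph_x(D+u_2/u_1)$,
which gives
\begin{equation}\label{helm}
\N[\ph]:=u_1(Q'-Q'^*)\circ u_1=D\circ\ell[\ph]+\ell[\ph]^*D .
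\end{equation}
In particular $\N[\ph_n]=0$, $\N[\eta/u_1]=0$ and $\N[Y_0]=-2D$.
So the Helmholtz condition forces $b_0=0$ in Theorem~\ref{local}.
The surviving adjoint-symmetries all come from densities.
With $H_1=\frac12u_2^2/u_1^2+\frac13F$ we have $xW\equiv-3xH_1$, and \eqref{flats} gives
\begin{equation}\label{xH}
u_1E(xH_1)=x\psi_1+\tfrac13V,\qquad
u_1E(xH_1+3tH_2)=DY_1,\qquad u_1E(\gamma)=2D\gamma .
\end{equation}
We have obtained the following classification.

\begin{thm}\label{cl}
(i) The local adjoint-symmetries $\psi$ of the gKN equation are spanned by
the functions $D\ph$ with $\ph$ a local symmetry, together with $DY_1$ if $f$ is quartic.
\newline
(ii) If $f$ is not quartic, every local conserved density is equivalent to a multiple of $H_1$.
\newline
(iii) If $f$ is quartic, a basis of local conserved densities consists of
$H_n$ $(n\ge1)$ and $T_*=xH_1+3tH_2$, together with $g/u_x$ when $f=\pm g^2$, $g'''=0$.
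\end{thm}

Thus the two additional densities found in Ref.~\cite{AAG} are the only ones at any order.
(Our $H_2$ differs from theirs in sign.)
From now on we use this basis, and call the potentials $w_n$, $w_*$, $w_\gamma$.
As $E(H_n)$ has order $2n+2$, integration by parts lets us take $H_n$ of order $n+1$,
with $\partial^2H_n/\partial u_{n+1}^2\neq0$.

\section{Action of translations on formal symmetries}
\label{action}

Extend $\partial=\partial_t,\partial_x$ to $\W$ by $\partial w_n=\partial w_\gamma=0$,
with $\partial w_*$ a potential of the conservation law $(\partial T_*,\partial X_*)$.
A \emph{translation} is a constant linear combination $\partial$ of
$\partial_t,\partial_x,\partial_\alpha$.
Translations commute with $D$ and $D_t$, and satisfy $\ell[\partial\ph]=\partial\ell[\ph]$.
They map solutions of \eqref{inhom} to symmetries.
In the rest of this section $f$ is quartic.

\begin{lem}\label{densities}
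For even $i$, $\res L^i\equiv0$.
For $n\geq0$, $E(\res L^{2n+1})$ has order exactly $2n+4$.
\end{lem}

For the proof, note that the anti-involution $Z\mapsto D^{-1}Z^*D$ fixes $R_4$ by (K3),
so it sends $L$ to $-L$.
It also reverses the sign of residues modulo $D\V$.
This gives the first statement.
The case $n=0$ of the second holds because $\res L=\frac13W$.

Let $n\ge1$.
By Lemma~\ref{types}, $\ell[\ph_n]=r_+$, where $r$ is a monic polynomial in $L$
of degree $2n+1$ with constant coefficients.
As $\delta r=0$, identity \eqref{basic} gives $W^\flat(\ph_n)=3D\res r$.
Therefore
\[
\res r\equiv-xD\res r\equiv-\tfrac13\ph_nW^{\flat*}(x)=\ph_nh,
\qquad h=x\psi_1+\tfrac13V .
\]
Hence $u_1E(\res r)=\ph_n^{\flat*}(h)+h^{\flat*}(\ph_n)$.
The left side is autonomous, so we may evaluate the right side at $x=0$.
We have
\[
\ph_n^{\flat*}=-D^{2n+1}+\cdots,\qquad
h^{\flat*}=(D^4+\cdots)\circ x-2D^3+\cdots .
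\]
The coefficients have order at most $2n+2$ in the first operator, by Lemma~\ref{L}(ii),
and at most $5$ in the second.
So the highest derivative is $u_{2n+4}$, and the coefficient of $u_{2n+4}/u_1$ is
$-(2n+1)-2+4-2=-(2n+1)$.
Induction on $n$ completes the proof.

\begin{lem}\label{lower}
For each odd integer $d\le3$ there is a translation $\partial^{(d)}$ with the following property.
If $\ph\in\W$ is a symmetry and $m=\ord\ell[\partial_t^2\ph]\ge3-d$, then
\[
\ord\ell[\partial_t\partial^{(d)}\ph]=m+d-3 .
\]
\end{lem}

We first construct a dressing operator over $\W$.
Identify $\sum a_iL^i$ with its symbol $\sum a_i\lambda^i$,
and let $p=\lambda+\sum_{i\ge1}p_i\lambda^{-i}$ and $q=\lambda^3+\sum_{i\ge1}q_i\lambda^{-i}$
be the symbols of $D$ and $B$.
The maps $Z\mapsto D\circ Z$ and $Z\mapsto D_t(Z)+ZB$ commute with each other.
Since $\delta L=0$, they also commute with right multiplication by $L$.
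On symbols they therefore act as $D+p$ and $D_t+q$.
It follows that
\[
D_tp=Dq,\qquad q=(D+p)^3(1)+Wp .
\]
Choose $v_i\in\W$ with $Dv_i=p_i$ and $D_tv_i=q_i$.
Then $\Omega=\lambda x+\lambda^3t+\sum v_i\lambda^{-i}$ satisfies $\Delta e^\Omega=0$.
Define $\Phi=1+\cdots$ by $e^\Omega=\Phi e^{\lambda x+\lambda^3t}$.
We get $D_t(\Phi)=B\Phi-\Phi D^3$, and so
\begin{equation}\label{dress}
\delta(\Phi Z\Phi^{-1})=\Phi\big(D_t(Z)-[D^3,Z]\big)\Phi^{-1}.
\end{equation}

Next we choose the translations.
Since $p$ and $q$ are autonomous, the series $s(\lambda)=\partial\Omega$
has constant coefficients for every translation $\partial$.
Take $\partial^{(3)}=\partial_t$ and $\partial^{(1)}=\partial_x$.
A theorem of Wilson \cite{Wil} (see also Ref.~\cite{Fla}) states that
$ip_i+\res L^i$ is a total derivative for every $i\geq 1$.
By Lemma~\ref{densities}, each $p_i$ with $i$ odd is thus linearly independent of
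$p_1,\dots,p_{i-1}$ modulo $D\V$.
Hence some combination $\partial^{(-i)}$ of the $\partial_\alpha$
annihilates $v_1,\dots,v_{i-1}$ and sends $v_i$ to $1$.
In all cases,
\[
s_d(\lambda):=\partial^{(d)}\Omega=\lambda^d+\cdots .
\]

Now we compute their action.
Let $r=\Phi Z\Phi^{-1}$ satisfy $\delta r=0$, where $Z=\sum\zeta_jD^j$.
By \eqref{dress},
\begin{equation}\label{free}
3D\zeta_j=-3D^2\zeta_{j+1}+(D_t-D^3)\zeta_{j+2}
\end{equation}
for all $j$, so the $\zeta_j$ depend only on $t,x$.
Thus $\partial_\alpha Z=0$, $\partial_xZ=[D,Z]$ and $\partial_tZ=[D^3,Z]$.
Together with $\partial\Phi=\Phi\sum(\partial v_i)D^{-i}$, this gives
\[
\partial^{(d)}r=\Phi\,[s_d(D),Z]\,\Phi^{-1}.
\]
In particular, the translations commute on $\ker\delta$.
If $\zeta_k$ is the highest nonconstant coefficient, then by \eqref{free}
$\zeta_k$ and $\zeta_{k-1}$ depend only on $t$, and $3D\zeta_{k-2}=\zeta_k'$.
Hence $[s_d(D),Z]=\frac d3\zeta_k'D^{k+d-3}+\cdots$.
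Comparison with the case $d=3$ shows that
\begin{equation}\label{shift}
\ord\partial^{(d)}r=\ord\partial_tr+d-3\qquad\text{whenever }\partial_tr\ne0 .
\end{equation}

Finally, let $\ph$ be a symmetry.
The coefficients of $\Phi^{-1}\ell[\ph]\Phi$ satisfy \eqref{free} for $j\ge0$,
so those with $j\geq0$ depend only on $t,x$.
Redefine those with $j<0$ by integrating \eqref{free}.
This produces $r\in\ker\delta$ with $r_+=\ell[\ph]_+$.
Applying \eqref{shift} to $\partial_tr$ proves Lemma~\ref{lower}.

\section{Nonlocal symmetries and their Hamiltonian structure}
\label{nonlocal}

\subsection{Construction}

Let $f$ be quartic.
By \eqref{rhot} there is a potential $y\in\W$ with $Dy=\rho$, $D_ty=\theta$.
Define
\begin{equation}\label{Y2}
Y_2=3t\ph_3+x\ph_2+\tfrac13(v\ph_1+y)+3\psi_1 .
\end{equation}
From \eqref{product},
\begin{gather*}
\Delta(x\ph_2)=-W\ph_2-3D^2\ph_2,\qquad
\Delta(v\ph_1)=\ph_1\Delta v-3D(W\psi_1),\\
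\Delta y=\theta-\rho_{xx}-W\rho,\qquad \Delta\psi_1=W_x\psi_1 .
\end{gather*}
These expressions are expanded in Table~\ref{tab}.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.5}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|ccccccccccccc|}
\hline
&$S_4$&$F_4$&$SS_2$&$S_1^2$&$SF_2$&$S_1F_1$&$S_2F$&$FF_2$&$F_1^2$
&$S^3$&$S^2F$&$SF^2$&$F^3$\\
\hline
$\Delta(3t\ph_3)$&$3$&$\frac73$&$15$&$\frac{15}2$&$7$&$\frac73$&$-\frac73$
&$-\frac73$&$-\frac76$&$\frac{15}2$&$\frac76$&$\frac76$&$\frac7{18}$\\
$\Delta(x\ph_2)$&$-3$&$-\frac53$&$-12$&$-9$&$0$&$\frac{10}3$&$\frac83$
&$\frac{20}9$&$\frac53$&$-\frac92$&$\frac{19}6$&$\frac5{18}$&$-\frac5{18}$\\
$\Delta(v\ph_1)$&$0$&$0$&$-9$&$-9$&$-5$&$-6$&$3$
&$7$&$3$&$-\frac92$&$\frac{13}2$&$\frac{21}2$&$-\frac12$\\
$\Delta y$&$0$&$-2$&$0$&$-\frac{27}2$&$-16$&$-29$&$-4$
&$4$&$-\frac72$&$-\frac92$&$-\frac{39}2$&$\frac{13}2$&$\frac16$\\
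$\Delta\psi_1$&$0$&$0$&$0$&$3$&$0$&$2$&$0$&$0$&$-1$&$0$&$0$&$0$&$0$\\
\hline
$\Delta Y_2$&$0$&$0$&$0$&$0$&$0$&$0$&$0$
&$\frac{32}9$&$-\frac83$&$0$&$0$&$\frac{64}9$&$0$\\
\hline
\end{tabular}
\medskip
\caption{Coefficients of the terms contributing to $\Delta Y_2$}
\label{tab}
\end{table}

Since $4FF_2-3F_1^2+8SF^2=(4ff''-3f'^2)/u_1^2$, the table gives
\begin{equation}\label{hess}
\Delta Y_2=\frac89\,\frac{4ff''-3f'^2}{u_1^2}.
\end{equation}
So $Y_2$ solves \eqref{inhom} with $e$ proportional to the Hessian of the quartic $f$.
The remaining members of the family come from the recursion operators.

\begin{prop}\label{hierarchy}
The formulas $Y_3=R_4Y_1$, $Y_4=R_6Y_1$ and $Y_{j+2}=R_4Y_j$ $(j\ge3)$
define symmetries in $\W$.
For all $j\ge1$,
\begin{equation}\label{shape}
Y_j=3tA_j+xC_j+\chi_j,\qquad \chi_j^\flat=(2j-1)D^{2j}+\cdots,
\end{equation}
where $A_j=\ph_{j+1}+\cdots$ and $C_j=\ph_j+\cdots$ are combinations of the $\ph_n$,
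and $\chi_j$ is independent of $t,x,w_*$.
\end{prop}

For the proof we need to specify how $R=R_d$ acts, and we follow Ref.~\cite{Gut}.
A symmetry $\ph$ and an adjoint-symmetry $\psi$ satisfy $D_t(\psi\ph)=DJ(\psi,\ph)$, where
\[
J(\psi,\ph)=\psi\ph_{xx}-\psi_x\ph_x+\psi_{xx}\ph+W\psi\ph .
\]
Given $I^i$ with $DI^i=\psi^i\ph$ and $D_tI^i=J(\psi^i,\ph)$,
put $R\ph=R_+\ph+\sum\ph_iI^i$.
Then $\Delta(R\ph)=(\delta R)\ph=0$.
Constants of integration change $R\ph$ only by local symmetries, and we fix them arbitrarily.
For $\ph=\ph_n$ we may take $I^i=\beta^i_n$.
Indeed, $c^i=D_t\beta_n^i-J(\psi^i,\ph_n)$ is constant,
and (K2) gives $\sum c^i\ph_i=0$, so $c^i=0$.

Let $U$ be the span of $t,x,w_\gamma$ and the $w_n$.
By Theorem~\ref{cl}, a conservation law with autonomous density and flux
has a potential equal to an element of $U$ plus an autonomous function.
Let $\A$ be the set of finite sums $\sum\ph_n\omega_n+\ph^0$
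with $\omega_n\in U$ and $\ph^0$ autonomous.
Then $Y_1,Y_2\in\A$.
If $\ph\in\A$ is a symmetry, the two functions
\[
\psi^i\ph-D\sum\beta^i_n\omega_n,\qquad J(\psi^i,\ph)-D_t\sum\beta_n^i\omega_n
\]
are autonomous.
So $I^i$ exists in $\W$, and equals $\sum\beta^i_n\omega_n$
plus an element of $U$ plus an autonomous function.
By (K2), $R\ph\in\A$.
Thus all $Y_j$ with $j\geq1$ lie in $\A$.

Property \eqref{shape} is clear for $j=1,2$, since $v^\flat=3D^2+\cdots$ and $\ord y\le2$.
Assume it for a symmetry $Y_j$.
The coefficients of $3t$ and $x$ in $RY_j$ are $RA_j$ and $RC_j$
modulo $\ph_0,\ph_1,\ph_2$, so they have the required leading terms.
The remaining part is
\[
R_+\chi_j+[R_+,x](C_j)+\sum\ph_iI_0^i,\qquad
DI_0^i=\psi^i\chi_j-\beta^i+\text{const},
\]
where $\beta^i$ is autonomous and $D\beta^i=\psi^iC_j$.
The order bounds in (K2) show that the last sum has order at most
$\max(d+1,2j-1)<2j+d$.
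Under $\flat$, the first two terms have leading parts $(2j-1)D^{2j+d}$ and $dD^{2j+d}$.
This is \eqref{shape} for the index $j+d/2$, and the proposition is proved.

\subsection{Completeness}

We next show that a function is essentially determined by the differential part of $\ell$.

\begin{lem}\label{inject}
Let $f$ be arbitrary and $\ph\in\W$.
If $\ell[\ph]_+$ is a function of $t,x$, then $\ph=\eta(t,u)/u_1$.
\end{lem}

To prove this, replace the coordinate $w_*$ by $\bar w=xw_1+3tw_2-w_*$,
so that $D\bar w=w_1$.
(Potentials that do not exist for the given $f$ are omitted.)
For $k\ge0$ let $\nabla_kh$ be the coefficient of $D^k$ in $h'$.
Each $\nabla_k$ is a vector field that acts on $\V$ as $\partial/\partial u_k$.
We have
\begin{gather*}
\nabla_nw_n=\partial H_n/\partial u_{n+1},\qquad \nabla_kw_n=0\quad(k>n),\\
\nabla_0\bar w=u_2/u_1^2,\qquad \nabla_0w_\gamma=-g/u_1^2,\qquad
\nabla_k\bar w=\nabla_kw_\gamma=0\quad(k\ge1).
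\end{gather*}
By hypothesis, $P=u_1\ph$ satisfies $\nabla_kP=0$ for $k\ge1$.
If $P$ is independent of all $w_i$ with $i>n$, then
\[
0=[\nabla_{n+1},\nabla_n]P
=\frac{\partial^2H_n}{\partial u_{n+1}^2}\,\frac{\partial P}{\partial w_n}.
\]
So $P$ depends on none of the $w_n$, and then on none of the $u_k$ with $k\ge1$.
For $P=P(t,x,u,\bar w,w_\gamma)$ we find
\[
\ell[\ph]_+=\nabla_0P-\frac{DP}{u_1}
=-\frac1{u_1}\frac{\partial P}{\partial x}
+\Big(\frac{u_2}{u_1^2}-\frac{w_1}{u_1}\Big)\frac{\partial P}{\partial\bar w}
-\frac{2g}{u_1^2}\frac{\partial P}{\partial w_\gamma}.
\]
This is independent of $u_1,u_2$ only if all three partial derivatives vanish,
which proves the lemma.

\begin{lem}\label{locality}
If $f$ is quartic, every solution of \eqref{inhom} of type (a) is local.
\end{lem}

We may assume that $\ph$ is reduced.
Each $\partial_\alpha\ph$ is a symmetry with $\ell[\partial_\alpha\ph]_+=0$.
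By Lemma~\ref{inject} and Theorem~\ref{local}, it is a constant multiple of $\gamma$.
This settles the case $\gamma=0$.
Otherwise $\ph=\gamma\omega+\ph^0$, with $\ph^0$ local and $\omega=\sum c_\alpha w_\alpha$.
Put $T=D\omega$ and $\mu=\langle\omega^\flat\rangle$.
Applying $T^\flat=D\circ(\omega^\flat)_++u_1E(T)$ to $1$ gives
$DT-\partial_xT=D\mu+u_1E(T)$.
Since $\ell[\gamma\omega]=\gamma(\omega^\flat-T)$, formula \eqref{const} for $\ph^0$ yields
\[
\langle\ell[\ph]\rangle=-\partial_x\ph-\gamma\vartheta,\qquad
\vartheta=T-\mu-\partial_x\omega,\qquad D\vartheta=u_1E(T).
\]
Here $\ord\partial_x\ph\le1$, because $\ph$ has type (a).
By Theorem~\ref{cl}, $\vartheta$ is a function of $t$
plus a constant combination of $\gamma$, $Y_1$ and the $\ph_n$.
So either $\ord\vartheta\le1$, or $\vartheta^\flat=c(t)D^N+\cdots$ with $N\geq3$ and $c\ne0$.
As $\gamma$ is not a function of $t$, neither possibility fits the first case of \eqref{alt}.
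Hence the second case holds, and Lemma~\ref{inject} shows that $\ph$ is local.

We can now state the main result.

\begin{thm}\label{main}
(i) If $f$ is not quartic, every symmetry of the gKN equation in $\W$ is a point symmetry.
\newline
(ii) If $f$ is quartic, the symmetries in $\W$ are exactly the finite sums
\begin{equation}\label{all}
P=u_x\Big(\sum_{n\ge0}a_n\ph_n+\sum_{j\ge0}b_jY_j\Big)+\eta(u),
\end{equation}
where $a_n,b_j$ are constants, $\eta'''=0$, and
\begin{equation}\label{constraint}
4b_0f+\tfrac89b_2(4ff''-3f'^2)+2f\eta'-f'\eta=0 .
\end{equation}
The representation \eqref{all} is unique, and $P$ is local if and only if $b_j=0$ for all $j\ge1$.
\end{thm}

For part (i), Theorem~\ref{cl} lets us take $v$ as the only potential.
By Lemma~\ref{types}, $\partial_v$ lowers the order of $\ell[\ph]$ whenever this order is nonnegative.
By Lemma~\ref{inject}, some $\partial_v^k\ph$ is therefore local.
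So if a nonlocal symmetry exists, there is one for which $\partial_v\ph$
is a nonzero point symmetry.
As $\gamma=0$, we have $\ell[\partial_v\ph]\ne0$.
Hence $\ph$ has type (b), and $\frac19c'$ is the leading coefficient of $\ell[\partial_v\ph]$.
Put $k=2$ if $\partial_v\ph$ involves $Y_0$, and $k=1$ otherwise.
Then $c$ is a polynomial of degree $k$, and $\partial_v\partial_t^k\ph=0$.
Thus $\partial_t^k\ph$ is a local symmetry of order $m\ge4$,
contrary to Theorem~\ref{local}.

For part (ii), note that a solution of type (b) has $\ord\ell[\partial_t\ph]=m\ge4$.
So Lemma~\ref{locality} and Theorem~\ref{local} give, for every solution of \eqref{inhom},
\begin{equation}\label{gap}
\ord\ell[\partial_t\ph]\le3\quad\Longrightarrow\quad
\ph\text{ is local and }\partial_t\ph=3b_0\ph_1 .
\end{equation}
In particular, either $\partial_t\ph=0$ or $\ord\ell[\partial_t\ph]\ge3$.

Let $\ph$ be a symmetry and suppose that $\partial_t^2\ph\ne0$.
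Then $m=\ord\ell[\partial_t^2\ph]\ge3$.
Choose the odd integer $d$ for which $m+d-3$ is $0$ or $1$.
By Lemma~\ref{lower}, the symmetry $\partial^{(d)}\ph$ violates \eqref{gap}.
Hence $\partial_t^2\ph=0$.

Applying \eqref{gap} to $\partial_t\ph$, we see that $\partial_t\ph$
is a combination of $\gamma$ and the $\ph_n$.
Since $\partial_tY_j=3\ph_{j+1}+\cdots$, there are unique constants $b_j$ such that
$\tilde\ph=\ph-\sum_{j\ge1}b_jY_j$ has $\ord\ell[\partial_t\tilde\ph]\le3$.
By \eqref{hess}, $\tilde\ph$ solves \eqref{inhom} with $e=-\frac89b_2(4ff''-3f'^2)$.
It is local by \eqref{gap}, and Theorem~\ref{local} gives \eqref{all} and \eqref{constraint}.
If $\ph$ is itself local, then $\partial_t\ph=3b_0\ph_1$, so all $b_j$ with $j\ge1$ vanish.
Conversely, \eqref{constraint} is precisely the condition $\Delta\ph=0$ for the sum \eqref{all}.
This proves Theorem~\ref{main}.

It remains to decide when $b_2\neq0$ is possible.
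We count $\infty$ as a root of $f$ of multiplicity $4-\deg f$.

\begin{cor}\label{multiple}
Let $f$ be quartic.
If its roots are simple, then $Y_1,Y_3,Y_4,Y_5,\dots$ form a basis of
the symmetries in $\W$ modulo local ones.
If it has a multiple root, the basis has exactly one more element,
$Y_2+b_0Y_0+\eta/u_x$, where
\begin{align*}
b_0&=\tfrac49f''(\xi),&\eta&=\tfrac{32}3\,f/(u-\xi)-\tfrac83f'
&&\text{for a finite multiple root }\xi,\\
b_0&=\tfrac49f'',&\eta&=-\tfrac83f'&&\text{for }\deg f\le2 .
\end{align*}
If $\xi$ is not real, the real parts of $b_0$ and $\eta$ are to be taken.
\end{cor}

Indeed, put $b_2=1$ in \eqref{constraint}.
At a simple finite root of $f$ this gives $\eta=-\frac83f'$.
If $f$ has degree $4$ or $3$ and simple roots,
then $\eta+\frac83f'$ has more zeros than its degree allows, so it vanishes identically.
For degree $4$ this contradicts $\eta'''=0$.
For degree $3$, \eqref{constraint} reduces to $b_0=\frac49f''$,
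which is impossible since $f''$ is not constant.
The same reduction gives the solution for $\deg f\le2$.
Finally, if $f=s^2(c_0+c_1s+c_2s^2)$ with $s=u-\xi$,
then $\eta=\frac83(2c_0s+c_1s^2)$ and $b_0=\frac89c_0$ satisfy \eqref{constraint}.

\subsection{Hamiltonian symmetries}

A symmetry $P=u_1\ph$ is the image of the adjoint-symmetry $Q=\ph_x/u_1$
under the Hamiltonian operator $u_xD^{-1}\circ u_x$.
We call it \emph{Hamiltonian} if $Q'=Q'^*$.
This is the test used in Ref.~\cite{AAG}.
It expresses the symmetry of the second variation,
so it is necessary for $Q$ to be the variational derivative of a functional, local or not.

We evaluate \eqref{helm} on the decomposition \eqref{shape}.
We have
\[
\ell[Y_j]=3t\,\ell[A_j]+x\,\ell[C_j]-C_j+\ell[\chi_j],\qquad \N[A_j]=\N[C_j]=0 .
\]
The term $x\,\ell[C_j]$ contributes
$\ell[C_j]+[\ell[C_j]^*,x]D=-2jD^{2j+1}+\cdots$.
The term $\ell[\chi_j]$ has even order and contributes $2(2j-1)D^{2j+1}+\cdots$.
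The term $C_j$ contributes an operator of order one.
Therefore
\begin{equation}\label{NY}
\N[Y_j]=2(j-1)D^{2j+1}+\cdots .
\end{equation}
This also holds for $j=0$, while $\N[Y_1]=0$ exactly, by \eqref{xH}.
The operators $\N[Y_j]$ with $j\neq1$ have distinct orders, so they are linearly independent.
With Theorems~\ref{cl} and~\ref{main}, this gives our last result.

\begin{thm}\label{ham}
The symmetry \eqref{all} is Hamiltonian if and only if $b_j=0$ for all $j\ne1$.
Consequently, every Hamiltonian symmetry of the KN equation in $\W$
comes from a local conserved density.
\end{thm}

Modulo local symmetries, the hierarchy of Ref.~\cite{AAG} is $R_4^nY_1=Y_{2n+1}$.
By \eqref{NY}, its adjoint-symmetries satisfy
\[
Q'-Q'^*=\frac{4n}{u_x^2}D^{4n+3}+\cdots .
\]
For $n=1$ this agrees with the leading term computed there.
It shows that no member with $n\ge1$ is Hamiltonian, as those authors expected.

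\section{Concluding remarks}
\label{remarks}

The ring generated by $R_4$ and $R_6$ contains operators of orders $0,4,6,8,\dots$
but none of order $2$, which is the Weierstrass gap of the elliptic curve of Ref.~\cite{DS}.
Corollary~\ref{multiple} shows that the nonlocal symmetries have the same gap
when the roots of $f$ are simple, and that it closes exactly when two roots meet.

Our classification covers potentials of local conservation laws.
It does not cover general iterated potentials,
or pseudopotentials such as those of Ref.~\cite{Voj}.
We have also not lifted the $Y_j$ to vector fields on the covering,
which would be needed to compute their commutators.

\end{document}
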